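\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}

\newtheorem{teoprin}{Theorem}
\newtheorem{coroprin}{Corollary}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OR}{\mathbb{O}}
\newcommand{\OOR}{\overline{\mathbb{O}}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\epsilon}
\newcommand{\sw}[1]{\langle #1\rangle}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Cylindrical cascades and minimal systems]{Cylindrical Cascades and the Generalized Entropy of Minimal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

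\begin{abstract}
Correa and Pujals showed that transitive cylindrical cascades can have arbitrarily slow generalized entropy, and asked which orders of growth are realized exactly. We determine all the linearly invariant orders of growth that occur for minimal homeomorphisms with zero entropy, and we realize each of them by a dense set of continuous cascades over any irrational rotation. In particular, an unbounded doubling sequence $a(n)$ occurs if and only if $a(n)/\log n\to\infty$. For $C^1$ cascades we prove that no sequence occurs other than the bounded and the linear ones, and we prescribe the generalized entropy from both sides.
\end{abstract}

\maketitle

\section{Introduction.}

Topological entropy does not distinguish between systems whose orbits separate at subexponential speed. The generalized entropy of Correa and Pujals \cite{CP} does, because it retains the whole order of growth. In this work we ask which values it takes on minimal systems, and we show that cylindrical cascades are a universal source of examples.

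We first recall the definition. For positive non-decreasing sequences, write $[a(n)]\le[b(n)]$ if $a\le Cb$ for some constant $C$. The resulting classes form the ordered set $\OR$ of orders of growth, and $\OOR$ is its Dedekind--MacNeille completion. The class of the bounded sequences is denoted by $0$, and the elements of $\OOR\setminus\OR$ are called \emph{abstract}. Given a continuous map $g$ of a compact metric space, let $d_n(x,y)=\max_{0\le t\le n}d(g^tx,g^ty)$, and let $s_{g,\e}(n)$ be the largest number of points at mutual $d_n$-distance greater than $\e$. The generalized entropy of $g$ is
\[o(g)=\sup_{\e>0}\,[s_{g,\e}(n)]\in\OOR .\]

Let $\T=\R/\Z$. A \emph{cylindrical cascade} is a map
\[f:\T\times\R\to\T\times\R,\qquad f(x,y)=(x+\alpha,\,y+\varphi(x)),\]
with $\varphi:\T\to\R$ continuous. It projects to a homeomorphism $\bar f$ of $\T^2$ with the same generalized entropy. We denote by $\Cy$ the family of cascades with $\varphi$ of class $C^1$. Theorem 5 of \cite{CP} gives, for each $o>0$, a dense set of transitive $f\in\Cy$ with $0<o(f)\le o$. (Transitivity forces $\int\varphi=0$, so density of transitive maps is meant among cascades with zero mean.) That theorem does not identify $o(f)$, and its only lower bound is $0$. The same article asks whether a family of systems realizes every order of growth between its extreme values.

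To state our answer we need three definitions. First, $o\in\OOR$ is \emph{linearly invariant} if $[a(n)]\le o$ implies $[a(2n)]\le o$. For $o=[a(n)]$ this is the doubling condition $a(2n)\le Ca(n)$ used in \cite{CdP} and \cite{CL}. For $o=o(g)$ it means that $o(g^2)=o(g)$. Second, a sequence $a:\N\to[2,\infty)$ is \emph{admissible} if it is non-decreasing and unbounded, and
\[a(n+m)\le a(n)\,a(m),\qquad \tfrac1n\log a(n)\to0 .\]
Third, a \emph{chain} is a family $a_1\le a_2\le\cdots$ of admissible sequences. It is
\begin{itemize}
\item of \emph{type I} if $a_1(n)/\log n\to\infty$;
\item of \emph{type II} if $a_{r+1}(n)/a_r(n)\to\infty$ as $n\to\infty$, for every $r$.
\end{itemize}

\begin{teoprin}\label{Main}
For a linearly invariant $o\in\OOR$ with $o\neq0$, the following are equivalent.
\begin{enumerate}
\item $o=o(g)$ for some minimal homeomorphism $g$ of a compact metric space with zero topological entropy.
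\item $o=\sup_r[a_r(n)]$ for some chain of type I or of type II.
\item For every irrational $\alpha$ there is a set of functions $\varphi$, dense among the continuous functions with zero mean, for which $f$ is transitive, $\bar f$ is minimal and $o(f)=o$.
\end{enumerate}
\end{teoprin}

For orders represented by a sequence, this gives a sharp threshold.

\begin{coroprin}\label{Log}
Let $a$ be non-decreasing and unbounded, with $a(2n)\le Ca(n)$. Then $[a(n)]$ is the generalized entropy of a minimal homeomorphism if and only if $a(n)/\log n\to\infty$. In that case it is realized by a transitive cascade over any irrational rotation.
\end{coroprin}

For instance, minimal homeomorphisms of $\T^2$ realize $[n^t]$ for every $t>0$, as well as $[\log n\,\log\log n]$. By Theorem \ref{Main} they also realize $\sup_t[e^{t\sqrt n}]$ and $\sup_t[(\log\log n)^t]$. No minimal homeomorphism realizes $[\log n]$ or $[\log\log n]$.

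Theorem \ref{Main} follows from two results which do not assume linear invariance. The first explains the two types. Recall from \cite{GM} that $g$ is \emph{uniformly rigid} if $g^{k_i}\to\mathrm{id}$ uniformly for some $k_i\to\infty$.

\begin{teoprin}\label{Dich}
Let $g$ be a minimal homeomorphism of a compact metric space, with zero topological entropy and $o(g)\ne0$.
\begin{enumerate}
\item If $g$ is uniformly rigid, then for every $\e>0$ there is $\e'>0$ such that $s_{g,\e'}(n)/s_{g,\e}(n)\to\infty$. In particular, $o(g)$ is abstract.
\item If $g$ is not uniformly rigid, then $s_{g,\e}(n)/\log n\to\infty$ for some $\e>0$.
\end{enumerate}
\end{teoprin}

\begin{teoprin}\label{Real}
For every irrational $\alpha$ and every chain of type I or II, there is a continuous $\varphi$ with zero mean such that
\[\sup_r\,[a_r(n)]\le o(f)\le\sup_r\,[a_r(4n)].\]
\end{teoprin}

\begin{coroprin}\label{Univ}
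For every minimal homeomorphism $g$ with zero topological entropy and every irrational $\alpha$, there is a cascade $f$ over the rotation by $\alpha$ with $o(g)\le o(f)\le o(g^4)$.
\end{coroprin}

The cascades above are only continuous. The next theorem shows that this cannot be avoided. It also answers the realization question negatively for the family $\Cy$.

\begin{teoprin}\label{NoC1}
Let $f\in\Cy$. If $\alpha$ is rational, then $o(f)$ is $0$ or $[n]$. If $\alpha$ is irrational, then $o(f)<[n]$, and $o(f)$ is either $0$ or abstract.
\end{teoprin}

Thus the generalized entropy of the examples in \cite[Theorem 5]{CP} is never represented by a sequence. Within $\Cy$ one can only hope for two-sided estimates, or for exact abstract values. We obtain both.

\begin{teoprin}\label{C1}
Let $a$ and $b$ be positive, non-decreasing and unbounded.
\begin{enumerate}
\item If $a(n)/n$ is non-increasing, then a dense set of $f\in\Cy$ satisfies
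\[[a(n)^t]\le o(f)\le[a(n)]\quad\text{for all }0<t<1.\]
\item If $b(n^2)\le Cb(n)$, then a dense set of $f\in\Cy$ satisfies $o(f)=\sup_{t>0}[b(n)^t]$.
\end{enumerate}
In both cases, transitive examples are dense among the maps of $\Cy$ with zero mean.
\end{teoprin}

The first part contains \cite[Theorem 5]{CP}: given $0<[c(n)]\le o$, apply it to $a(n)=\inf_m c(m)\max\{1,n/m\}$. Together with Theorem \ref{NoC1}, it also shows that the polynomial entropies of the maps in $\Cy$ fill exactly $[0,1]$, each value being taken on a dense set.

We now compare these results with earlier work on realization. Correa and de Paula \cite{CdP} realized the countable suprema of doubling orders that lie between $[n^2]$ and $\sup_t[n^t]$, by homeomorphisms of the sphere with one non-wandering point. The closest result to Corollary \ref{Log} is due to Corr\^ea and Lacerda \cite{CL}. For every non-decreasing doubling $a$, they realized $[n\,a(n)]$ by a minimal homeomorphism of a one-dimensional continuum. For subshifts, Greenfeld, Moreira and Zelmanov \cite{GMZ} characterized word complexity, up to a linear change of time, in terms of submultiplicative sequences. With Leemann \cite{GLMZ}, they obtained in the same sense minimal subshifts of complexity $n\,a(n)$, with $a$ submultiplicative. Our use of submultiplicative sequences and of a change of time in Theorem \ref{Real} follows their point of view. All these realizations have at least linear growth.

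Below linear growth, Roth, Roth and Snoha \cite{RRS} realized every value of the polynomial entropy by non-minimal homeomorphisms of continua. An example of Artigue, Carrasco-Olivera and Monteverde \cite{ACM} has generalized entropy $[\log n]$, as observed in \cite{CP}. Cantat and Paris-Romaskevich \cite{CPR} gave a smooth skew product which has zero polynomial entropy and is not equicontinuous.

Two problems remain open. We do not know which abstract orders occur in $\Cy$. Also, orders that are not linearly invariant are realized here only up to the factor $4$ in time. Some loss is unavoidable in Theorem \ref{Real}, by Proposition \ref{NoLI}.

Section \ref{Prel} contains three preliminary lemmas. Theorem \ref{Dich} is proved in section \ref{SDich}, Theorems \ref{Real} and \ref{Main} in section \ref{SReal}, and Theorems \ref{NoC1} and \ref{C1} in section \ref{SC1}. Appendix A examines the hypotheses of Theorem \ref{Main}.

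\section{Orders of growth and cascades.}\label{Prel}

\subsection{Countable suprema.}

\begin{lema}\label{Sup}
Let $b_1\le b_2\le\cdots$ be positive non-decreasing sequences. If $[a(n)]\le\sup_r[b_r(n)]$, then $[a(n)]\le[b_r(n)]$ for some $r$.
\end{lema}

\begin{proof}
Otherwise there are $0=n_0<n_1<\cdots$ with $a(n_r)>r\,b_r(n_r)$ for $r\ge1$. Let $b=b_r$ on $(n_{r-1},n_r]$. Then $b$ is non-decreasing and eventually dominates each $b_r$, so $\sup_r[b_r(n)]\le[b(n)]$. But $a/b$ is unbounded.
\end{proof}

\begin{lema}\label{Chain}
If $g$ has zero topological entropy and $o(g)\neq0$, there is a chain such that each $[s_{g,\e}(n)]$ is below some $[a_r(n)]$, and conversely. For any such chain, $o(g^m)=\sup_r[a_r(mn)]$ for all $m\ge1$.
\end{lema}

\begin{proof}
Take open coverings $\mathcal U_r$, each refining the previous one, with diameters tending to $0$. Let $a_r(n)$ be twice the least cardinality of a subcovering of $\bigvee_{t=0}^{n-1}g^{-t}\mathcal U_r$. These sequences are non-decreasing, submultiplicative and subexponential. The comparison with $s_{g,\e}$ is the usual one, see \cite[Appendix A]{CP}. As $o(g)\ne0$, they are unbounded once finitely many are discarded. The last claim follows from the uniform continuity of $g,\dots,g^{m-1}$.
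\end{proof}

\subsection{Reduction to the base.}

We write $\|x\|$ for the distance from $x$ to $\Z$, and put $R(x)=x+\alpha$ and $S_t\varphi=\sum_{i=0}^{t-1}\varphi\circ R^i$. For a function $u$ on $\T$, let $\Delta_su(x)=u(x+s)-u(x)$ and $\osc u=\sup u-\inf u$. A \emph{coboundary} is a function $u\circ R-u$ with $u$ continuous. Define
\[\rho_n(x,x')=\max\Big\{\|x-x'\|,\ \max_{0\le t\le n}|S_t\varphi(x)-S_t\varphi(x')|\Big\},\]
and let $N(n,\e)$ be the largest number of points of $\T$ at mutual $\rho_n$-distance greater than $\e$.

\begin{lema}\label{Base}
We have $o(f)=o(\bar f)=\sup_\e[N(n,\e)]$. This value is unchanged if a constant or a coboundary is added to $\varphi$. If $\alpha$ is irrational, $\int\varphi=0$ and $o(f)\neq0$, then $f$ is transitive and $\bar f$ is minimal.
\end{lema}

\begin{proof}
On the cylinder, $o(f)$ is the supremum of the orders obtained from separated subsets of compact sets. For the maximum metric,
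\[d_n((x,y),(x',y'))\le\rho_n(x,x')+|y-y'|,\]
with equality if $y=y'$. This gives the formula for $f$ and the upper bound for $\bar f$. Now take $\e<1/4$ such that $\varphi$ varies by less than $1/4$ on arcs of length $\e$. If the $\bar f$-orbits of $(x,0)$ and $(x',0)$ stay $\e$-close up to time $n$, then $S_t\varphi(x)-S_t\varphi(x')$ stays within $\e$ of $\Z$ and moves by steps smaller than $1/4$. Hence $\rho_n(x,x')\le\e$, which gives the lower bound for $\bar f$.

Constants do not affect $\rho_n$, and adding a coboundary conjugates $\bar f$. In particular, $\varphi$ is not a coboundary if $o(f)\neq0$. Over an irrational rotation, a function with zero mean that is not a coboundary defines a transitive cascade \cite[Chapter 14]{GH}. If $\bar f$ is not minimal, then $k\varphi=\xi\circ R-\xi \pmod 1$ for some integer $k\ne0$ and some continuous $\xi:\T\to\T$, see \cite{Pa}. Lifting and integrating, we get $\alpha\deg\xi\in\Z$. So $\deg \xi=0$ and $\varphi$ is a coboundary, a contradiction.
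\end{proof}

For irrational $\alpha$, we denote by $q_1<q_2<\cdots$ the denominators of its convergents. They satisfy $\|q_k\alpha\|\le1/q_{k+1}$ and $q_{k+2}\ge2q_k$, and any $q_k$ consecutive points of an orbit of $R$ are $(2/q_k)$-dense. Also, every trigonometric polynomial is the sum of a constant and a coboundary.

\section{Minimal systems - proof of Theorem \ref{Dich}.}\label{SDich}

For $k\in\Z$ let $|k|_g=\sup_xd(g^kx,x)$. Then $|k-l|_g=\sup_xd(g^kx,g^lx)$ is a translation invariant pseudometric on $\Z$. By minimality, all orbits enter a given non-empty open set within a bounded time. Therefore,
\begin{equation}\label{seen}
\text{if }|k-l|_g>\e,\text{ then for all large }n\text{ and all }x,\quad d_n(g^kx,g^lx)>\e.
\end{equation}

\subsection{The uniformly rigid case.}

Let $\delta=\e/3$ and $B=\{k:|k|_g\le\delta\}$. We claim that $B$ is not totally bounded. This is Weil's argument that a locally compact monothetic group is compact or discrete.

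By uniform rigidity, every integer can be approximated by positive integers in this pseudometric. If $B$ were totally bounded, it would thus be covered by sets $k+B$ with $1\le k\le k_0$, for some $k_0$. For each $b\in B$, one of $b-1,\dots,b-k_0$ would then lie in $B$. Since $B$ contains arbitrarily large integers, $\Z=B+\{0,\dots,k_0\}$ would be totally bounded. The iterates of $g$ would be equicontinuous, and $o(g)=0$. This proves the claim.

So there are $0<\e'\le\delta$ and $k_1,k_2,\ldots\in B$ with $|k_i-k_j|_g>\e'$ for $i\ne j$. Fix $L$, let $n$ be large, and let $E$ be $(n,\e)$-separated. The points $g^{k_i}x$, with $x\in E$ and $i\le L$, are $(n,\e')$-separated. Indeed, for the same $x$ this is \eqref{seen}, and for different points of $E$ the distance exceeds $\e-2\delta$. Hence $s_{g,\e'}(n)\ge L\,s_{g,\e}(n)$ for all large $n$.

Finally, if $o(g)$ belonged to $\OR$, Lemma \ref{Sup} would give $o(g)=[s_{g,\e}(n)]$ for some $\e$. We have just excluded this. \qed

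\subsection{The non-rigid case.}

There is now $\e>0$ with $|k|_g>3\e$ for all $k\ge1$. Fix $r$, and partition the space into $D\ge2$ cells of $d_{2r}$-diameter at most $\e$. For large $n$, the points $x,gx,\dots,g^rx$ are $(n,\e)$-separated for every $x$, by \eqref{seen}. Let $E$ be a maximal set such that the $(r+1)\#E$ points $g^le$, with $e\in E$ and $0\le l\le r$, are $(n,\e)$-separated.

By maximality, for every $x$ there are $e\in E$ and $0\le k,l\le r$ with $d_n(g^kx,g^le)\le\e$. Thus
\[d\big(g^tx,\ g^{r-k+l}(g^{t-r}e)\big)\le\e\qquad\text{for }r\le t\le n .\]
To each $t\in[r,n]$ associate the list of the cells containing the points $g^{t-r}e$, $e\in E$. If $t$ and $t'$ have the same list, the last inequality gives $d(g^tx,g^{t'}x)\le3\e$ for all $x$, and so $t=t'$. Therefore $n-r+1\le D^{\#E}$. Since $s_{g,\e}(n)\ge(r+1)\#E$, we obtain
\[\liminf_n\frac{s_{g,\e}(n)}{\log n}\ge\frac{r+1}{\log D}.\]
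As $g$ has zero entropy, the partitions can be chosen so that the right-hand side tends to infinity with $r$. \qed

\section{Continuous cascades - proof of Theorems \ref{Real} and \ref{Main}.}\label{SReal}

Fix an irrational $\alpha$ and a chain of type I or II. As in Furstenberg's classical construction \cite{Fu}, $\varphi$ will be a series of coboundaries $u_j\circ R-u_j$. The function $u_j$, which we call level $j$, shows one member at a time of a list of slowly read periodic words. It supplies the required number of orbits for $n$ in an interval $[n_j,n_{j+1}]$.

The difficulty is that the earlier levels multiply this number by a factor which depends on $\e$ and grows with $j$. In type II, the gaps of the chain absorb this factor. In type I, level $j$ also shows the ``digits'' of $x$, up to the precision that determines the earlier levels. The factor is then known up to a constant, and we can divide by it. Showing the digits costs a factor $\log n$.

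A \emph{window of length $n$} of a function $e:\T\to\R$ is a vector $(e(x+t\alpha))_{0\le t\le n}$. For a family $\cF$ of functions, $\cov(\cF,n,\e)$ is the least number of sets of diameter at most $\e$, in the maximum norm, that cover all the windows of length $n$ of its members. Throughout, $0<\e<1$. Constants $C_\e$ depend only on $\e$ and the chain, and the constants implicit in $O(\cdot)$ are absolute.

\subsection{Digits.}

Let $\cD=\{2^pq_k:k\ge1,\ p\ge0,\ 2^pq_k<q_{k+1}\}$. This set contains every $q_k$, and its consecutive elements have ratio at most $2$. The \emph{digits} are the functions $\delta_m(x)=\sin^2(\pi mx)$, with $m\in\cD$.

\begin{lema}\label{Dig}
\begin{enumerate}
\item If $m\in\cD$ and $m\ge q_k$, then $\|m\alpha\|\le1/q_k$.
\item If $\|ms\|\ge1/4$, then $|\Delta_s\delta_m|\ge1/3$ on a set of measure at least $2/3$.
\item $\cov(\{\delta_m:m\in\cD\},n,\e)\le C_\e\log(2n)$.
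\end{enumerate}
\end{lema}

\begin{proof}
For $m=2^pq_k<q_{k+1}$ we have $\|m\alpha\|\le2^p/q_{k+1}<1/q_k$, which gives (1). The identity $\Delta_s\delta_m(x)=\sin(\pi ms)\sin(2\pi mx+\pi ms)$ gives (2).

For (3), the digits with $q_{k+1}/2^p\ge10n/\e$ have windows within $\e/3$ of a constant, so together they need $O(1/\e)$ sets. The number $q_{k+1}/2^p$ lies in $(q_k,q_{k+1}]$, so each interval $(X,2X]$ contains at most three such numbers. Hence there are $O(\log(10n/\e))$ other digits, and each needs $O(1/\e)$ sets.
\end{proof}

\subsection{Words.}

Let $a$ be admissible and $M\ge1$. For $\ell\ge2$, put
\[\nu_\ell=\min\{n:a(n)\ge M2^\ell\}.\]
Fix an integer $m_\ell$ such that $m_\ell\alpha$ is congruent modulo $1$ to some $\beta_\ell\in[1/\nu_\ell,4/(3\nu_\ell)]$. Given an $\ell$-periodic sequence $w:\Z\to\{0,1\}$, extend it to $\R$ by affine interpolation. The function $W(x)=w(\ell m_\ell x)$ is called an \emph{$(a,M)$-word of length $\ell$}. There are $2^\ell$ of them. Along an orbit,
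\[W(x+t\alpha)=w(\xi+t\,\ell\beta_\ell),\qquad \xi=\ell m_\ell x .\]
We call $\ell\beta_\ell$ the \emph{speed} of $W$. It tends to $0$ as $\ell\to\infty$, because $\ell\le\log_2a(\nu_\ell)$. A window of length $n\ge\nu_\ell$ runs through a whole period of $w$.

\begin{lema}\label{Words}
The family $\cW$ of all $(a,M)$-words satisfies
\[\cov(\cW,n,\e)\le C_\e\big(a(4n)/M+a(4n)^{3/4}\big).\]
\end{lema}

\begin{proof}
After shifting $w$, we may assume that $\xi\in[0,1)$. Since $w$ is $1$-Lipschitz, the words of length $\ell$ need at most $\lceil1/\e\rceil2^\ell$ sets. If $\nu_\ell\le4n$, then $2^\ell\le a(4n)/M$. Summing over these $\ell$ gives the first term.

If $\nu_\ell>4n$, submultiplicativity gives
\[2^\ell\le a(\nu_\ell)\le a(4n)^{\lceil\nu_\ell/(4n)\rceil}\le a(4n)^{\nu_\ell/(2n)} .\]
Hence $n\ell\beta_\ell\le Y:=\frac23\log_2a(4n)$. Such a window is determined up to $\e$ by the letters $w(0),\dots,w(\lceil Y\rceil+1)$, and by the numbers $\xi$ and $n\ell\beta_\ell$ up to $\e/2$. So all these lengths together need at most $C_\e(Y+1)2^Y$ sets, and $(Y+1)2^Y=O(a(4n)^{3/4})$.
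\end{proof}

\subsection{Switches.}

Fix a $50$-Lipschitz function $z:\T\to[0,1]$ with $z(\sigma)=0$ for $\|\sigma\|\le1/50$ and $z(\sigma)=1$ for $\|\sigma\|\ge1/25$.

Let $\cF=(e_1,\dots,e_L)$ be a list of functions $\T\to[0,h]$. Add to it the \emph{marker} $e_0\equiv2h$. Put $\sigma_k=k/(100L)$ and $\chi(\sigma)=\max\{0,1-200L\|\sigma\|\}$. The \emph{switch} of $\cF$ in position $\sigma\in\T$ is the function
\[\cF\sw\sigma=\sum_{k=0}^L\chi(\sigma-\sigma_k)\,e_k .\]
At most one term is non-zero, and $\cF\sw{\sigma_k}=e_k$. The switch takes values in $[0,2h]$, is $400Lh$-Lipschitz in $\sigma$, and vanishes whenever $z(\sigma)>0$. The marker prevents a change of position from hiding a difference between two points.

\begin{lema}\label{Switch}
Given $x,x',\eta\in\T$, let $\gamma=\max_\sigma|\cF\sw{\sigma+\eta}(x')-\cF\sw\sigma(x)|$. Then
\[\gamma\ge h(1-\chi(\eta))\qquad\text{and}\qquad\gamma\ge\tfrac12|e_k(x')-e_k(x)|\quad\text{for }1\le k\le L.\]
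\end{lema}

\begin{proof}
We may assume that $\gamma<h$. Taking $\sigma=0$ gives $\cF\sw\eta(x')\ge2h-\gamma>h$. Only the marker can produce this value, so $\chi(\eta)\ge1-\gamma/(2h)$. Taking $\sigma=\sigma_k$ now gives $|\chi(\eta)e_k(x')-e_k(x)|\le\gamma$, and therefore $|e_k(x')-e_k(x)|\le3\gamma/2$.
\end{proof}

\subsection{Inductive construction.}

In type I, put
\[\omega(n)=\min\{a_1(n)/\log(2n),\ a_1(n)^{1/4}\}.\]
In type II, use a diagonal argument to choose $\omega(n)\to\infty$ such that, for each $r$, we have $\omega(n)a_r(4n)\le a_{r+1}(4n)$ for all large $n$. In both cases $\omega(n)\to\infty$.

We will choose integers $K_j$, finite families $\cW_j$ of functions $\T\to[0,1]$ containing the zero function, and positive integers $\psi_j,\theta_j$ called \emph{selectors}. They define the following lists and functions:
\begin{equation}\label{defs}
\begin{aligned}
\cD_j&=(\delta_m:m\in\cD,\ K_{j-2}\le m\le K_j), & P_j(x)&=\cD_j\sw{\psi_jx}(x),\\
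\cG_j&=(e+P_j:e\in\cW_j), & Z_j(x)&=z(\theta_{j-3}x)\,z(\theta_{j-2}x),\\
v_j(x)&=Z_j(x)\,\cG_j\sw{\theta_jx}(x), & u_j(x)&=z(\theta_{j+1}x)\,v_j(x),\\
U_j&=u_1+\dots+u_{j-3}, & V_j&=U_j+v_{j-2}+Z_jP_j .
\end{aligned}
\end{equation}
We use $h=1$ for $\cD_j$ and $h=3$ for $\cG_j$. For $i\le0$ we set $K_i=q_1$, $v_i=0$ and $z(\theta_ix)=1$. Let $L_j$ be the length of $\cD_j$, and $M_j=K_jL_j$. In type II we make one change: we set $P_j=0$ and $L_j=M_j=1$.

At each moment of the construction, $H$ denotes an integer larger than all the integers chosen so far, the lengths of the lists defined so far, and the Lipschitz constants of the finitely many functions defined so far. These functions are those in \eqref{defs}, the members of the lists and of the families $\cW_i$, and the functions $z(mx)$ with $m$ a selector.

To \emph{choose a selector $m$ at step $j$} means the following. Let $H(m)$ be the current value of $H$. Take first an integer $T(m)\ge H(m)$, and then $m$, such that
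\begin{equation}\label{sel}
\omega(n)\ge H(m)^2\ \text{ for }n\ge T(m),\qquad m\ge2^jH(m)^2,\qquad\|m\alpha\|\le\frac{2^{-j}}{H(m)T(m)} .
\end{equation}
The thresholds $T(m)$ increase from each selector to the next.

When step $j\ge1$ begins, the $\theta_i$ with $i\le j-2$ are known, and so are $U_j$, $v_{j-2}$ and $Z_j$. The step has four parts.
\begin{enumerate}
\item[(a)] Take $K_j\ge2^jH$ among the denominators $q_k$. This defines $\cD_j$ and $M_j$.
\item[(b)] Choose the selector $\psi_j$. This defines $P_j$ and $V_j$.
\item[(c)] Take an integer $\tau_j\ge T(\psi_j)$ such that $\{t\alpha:0\le t\le\tau_j\}$ is $(2^{-j}/H)$-dense. Take $\ell_j\ge2$ such that, for $p\le j$, the $(a_p,M_j)$-words of length at least $\ell_j$ have speed at most $2^{-j}/\tau_j$. Take $n_j>\tau_j$ with $a_1(n_j)\ge M_j2^{\ell_j}$.
\item[(d)] If $j\ge2$, let $\cW_{j-1}$ consist of $0$ and of the functions $2^{-p}W$, where $p\le j-1$ and $W$ is an $(a_p,M_{j-1})$-word of length between $\ell_{j-1}$ and $\log_2a_p(n_j)$. This defines $\cG_{j-1}$. Then choose the selector $\theta_{j-1}$.
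\end{enumerate}
The selectors thus appear in the order $\dots,\theta_{j-2},\psi_j,\theta_{j-1},\psi_{j+1},\theta_j,\dots$. We will use three consequences of these choices.

\smallskip
\emph{Freezing.} Let $m$ be a selector chosen at step $j$, and let $0\le t\le T(m)$. By \eqref{sel}, replacing $m(x+t\alpha)$ by $mx$, in the position of its switch or in the argument of $z$, produces an error $O(2^{-j})$. Each selector occurs in at most four levels. So doing this for $m$ and all later selectors produces a total error $O(2^{-j})$ over all levels.

\smallskip
\emph{Adjusting.} Let $m$ be a selector chosen at step $j$. To \emph{adjust $m$ to $\sigma$} is to move a point $x$ by at most $1/m$ so that $mx=\sigma$. This changes each function defined before $m$ by at most $2^{-j}$, both at $x$ and at every translate $x+s$. It changes $m'x$ by at most $2^{-j}/H(m)$ for each earlier selector $m'$. We always adjust selectors in the order in which they were chosen, so these errors are bounded by geometric series.

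\smallskip
\emph{Tail.} Let $i\ge5$ and $0\le t\le T(\theta_{i-4})$. All the selectors occurring in $u_i$ come after $\theta_{i-4}$ and can be frozen. The members of $\cW_i$ change by at most $2^{-i}$ in time $t$, by (c). The digits in $\cD_i$ change by $O(t/K_{i-2})=O(2^{-i})$, by Lemma \ref{Dig}(1) and (a). Hence $u_i(x+t\alpha)-u_i(x)=O(2^{-i})$.

\smallskip
Taking $t=1$, we see that the series
\[\varphi=\sum_{j\ge1}(u_j\circ R-u_j)\]
converges uniformly to a continuous function with zero mean. Moreover,
\begin{equation}\label{tail}
S_t\varphi(x)=\sum_{i\le j+3}\big(u_i(x+t\alpha)-u_i(x)\big)+O(2^{-j})\qquad\text{for }0\le t\le T(\theta_j).
\end{equation}

\subsection{Upper bound for $o(f)$.}

Fix $\e$, and take $r$ with $2^{-r}\le\e$. The functions $2^{-p}W$ with $p>r$ take values in $[0,\e]$. So Lemma \ref{Words} gives, for all $i$ and $n$,
\begin{equation}\label{covW}
\cov(\cW_i,n,\e)\le C_\e\big(a_r(4n)/M_i+a_r(4n)^{3/4}\big).
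\end{equation}

Let $n$ be large. Call a selector $m$ \emph{frozen} if $n\le T(m)$, and \emph{running} otherwise. A running selector satisfies $H(m)^2\le\omega(n)$. Let $j$ be the least index such that $\theta_j$ is frozen; it tends to infinity with $n$.

Given $x$, let $\tilde u_i(t)$ be $u_i(x+t\alpha)$ with each frozen selector evaluated at $x$ instead of $x+t\alpha$. Define $\tilde Z_i(t)$ in the same way, and put $\Psi_x=\sum_{i\le j+3}\tilde u_i$. By \eqref{tail} and freezing,
\[S_t\varphi(x)=\Psi_x(t)-\Psi_x(0)+O(2^{-j})\qquad\text{for }0\le t\le n.\]
We will partition $\T$ into classes on which $x$ and $(\Psi_x(t))_{t\le n}$ are determined up to $O(\e)$.

At most one of $\tilde u_j,\dots,\tilde u_{j+3}$ is not identically zero. Indeed, suppose that $i\ge j$ and $\tilde u_i\not\equiv0$. Then $z(\theta_{i+1}x)>0$, so $\tilde u_{i+1}\equiv0$. Also $z(\theta_ix)=0$, so $\tilde u_{i+2}\equiv\tilde u_{i+3}\equiv0$. For the same reason $\tilde u_{i-1}\equiv0$. We distinguish two cases.

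\smallskip
\emph{Case 1: $\tilde u_i\not\equiv0$ for some $i\in[j,j+3]$ with $\psi_i$ running.} Then
\[\Psi_x=U_i+\zeta\,v_{i-2}+\lambda Z_iG,\]
where the functions on the right are evaluated at $x+t\alpha$. Here $\lambda\in[0,1]$ is a constant, $G$ is the marker or $e+P_i$ with $e\in\cW_i$, and $\zeta$ is $z(\theta_{i-1}x)$ or $z(\theta_{i-1}(x+t\alpha))$. The functions $U_i$, $v_{i-2}$, $Z_i$ and the digits in $\cD_i$ are $O(K_i)$-Lipschitz. So it suffices to prescribe $i$ and the following data:
\begin{itemize}
\item $x$ up to $\e/K_i$, and $\psi_ix$ up to $\e/L_i$;
\item $\theta_{i-1}x$ and $\lambda$ up to $\e$;
\item whether $G$ is the marker and, if not, the window of $e$ up to $\e$.
\end{itemize}
This gives at most $C_\e K_iL_i\cov(\cW_i,n,\e)$ classes. As $\psi_i$ is running, $K_iL_i\le\omega(n)$. In type I we have $K_iL_i=M_i\le a_1(n)^{1/4}$, and \eqref{covW} bounds the number of classes by $C_\e a_r(4n)$. In type II it gives $C_\e\omega(n)a_r(4n)\le C_\e a_{r+1}(4n)$.

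\smallskip
\emph{Case 2: all other points.} Let $H=H(\theta_{j-1})$, so that $H^2\le\omega(n)$. Prescribe $x$ and $\theta_{j-1}x$ up to $\e/H$, and $\theta_jx$ and $\theta_{j+1}x$ up to $\e$. This determines $\sum_{i\le j-1}\tilde u_i$ and $\tilde Z_j,\dots,\tilde Z_{j+3}$ up to $O(\e)$.

There may remain one term $\tilde u_i$, with $\psi_i$ frozen. Then $n\le\tau_i$, so the windows of the members of $\cW_i$ are constant up to $2^{-i}$. Hence
\[\tilde u_i(t)=\tilde Z_i(t)\big(\lambda+\lambda'\delta_m(x+t\alpha)\big)+O(2^{-i})\]
for some constants $\lambda,\lambda'\in[0,6]$ and some $m\in\cD$. Prescribe $i$, and prescribe $\lambda$, $\lambda'$ and the window of $\delta_m$ up to $\e$. In type I, Lemma \ref{Dig}(3) bounds the number of classes by $C_\e\omega(n)\log(2n)\le C_\e a_1(n)$. In type II we have $\lambda'=0$, and the bound is $C_\e\omega(n)\le C_\e a_2(4n)$.

\smallskip
Thus $N(n,C\e)\le C_\e a_{r+1}(4n)$ for all large $n$, with $C$ an absolute constant. By Lemma \ref{Base}, $o(f)\le\sup_r[a_r(4n)]$.

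\subsection{The digits separate points.}

This subsection concerns type I only. We show that the factor $K_jL_j$ counted in Case 1 is really present, at a scale independent of $j$.

\begin{lema}\label{Sep}
There is $c>0$ with the following property, for all large $j$. If $\|s\|\ge1/(2K_j)$ or $\|\psi_js\|\ge1/(200L_j)$, then
\[\max\{\|s\|,\ \osc\Delta_sV_j\}\ge c .\]
\end{lema}

\begin{proof}
If $\|s\|\ge1/(2K_j)$, let $i$ be the least positive integer with $i\equiv j\pmod2$ and $\|s\|\ge1/(2K_i)$. Otherwise, let $i=j$. Let $i_0$ be a large absolute constant, and assume $j>i_0$. If $i\le i_0$, then $\|s\|\ge1/(2K_{i_0})$. It therefore suffices to prove that $\osc\Delta_sV_j\ge1/20$ when $i>i_0$. In that case $\|s\|<1/(2K_{i-2})$.

Write
\[V_j=U_{i-2}+z(\theta_{i-3}\,\cdot)\,v_{i-4}+Q,\qquad Q=u_{i-3}+\dots+u_{j-3}+v_{j-2}+Z_jP_j .\]
By (a), both $\Delta_sU_{i-2}$ and $\Delta_sv_{i-4}$ are $O(2^{-i})$. Say that a selector $m$ is \emph{parked} at $x$ if $z(mx)=z(m(x+s))=1$. This fails on a set of measure at most $4/25$, and it can always be achieved by adjusting $m$. If $\theta_{i-3}$ or a later selector is parked, subsequent adjustments leave these two values equal to $1-O(2^{-i})$, so its switch still vanishes at $x$ and $x+s$. We construct two points, and for both we park $\theta_{i-3}$. At these points, therefore, $\Delta_sV_j=\Delta_sQ+O(2^{-i})$.

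For the first point, park $\theta_{i-3},\dots,\theta_{j-2},\psi_j$ in turn. Then $\Delta_sQ=0$.

For the second point, let $E$ be the set where $\theta_{i-3}$ and $\theta_{i-2}$ are both parked. It has measure at least $17/25$. We claim that for some $x\in E$ and some $\sigma$,
\begin{equation}\label{sixth}
\big|\cD_i\sw{\sigma+\psi_is}(x+s)-\cD_i\sw\sigma(x)\big|\ge1/6 .
\end{equation}
If $\|s\|<1/(2K_j)$, then $i=j$ and $\chi(\psi_js)=0$, so this follows from the first inequality of Lemma \ref{Switch}. Otherwise, let $m$ be the largest element of $\cD$ with $m\|s\|\le1/2$. Then $K_{i-2}\le m\le K_i$ and $\|ms\|\ge1/4$. By Lemma \ref{Dig}(2), some $x\in E$ has $|\Delta_s\delta_m(x)|\ge1/3$. The second inequality of Lemma \ref{Switch} then gives \eqref{sixth}.

Starting from this $x$, adjust $\psi_i$ to $\sigma$. Now $|\Delta_sP_i|\ge1/6-O(2^{-i})$. If $i=j$, then $\Delta_sQ=\Delta_sP_j+O(2^{-i})$ at this point, and we stop.

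If $i\le j-2$, park $\theta_{i-1}$. Apply Lemma \ref{Switch} to the list $\cG_i$ and its member $P_i$, with $\eta=\theta_is$, and adjust $\theta_i$ to a position where the maximum is attained. Then park $\theta_{i+1},\dots,\theta_{j-2},\psi_j$. At the resulting point and at its translate by $s$, only the term of level $i$ survives in $Q$, and its factors $z$ are $1-O(2^{-i})$. Hence $|\Delta_sQ|\ge1/12-O(2^{-i})$.

Comparing the two points, we get $\osc\Delta_sV_j\ge1/12-O(2^{-i})\ge1/20$.
\end{proof}

\subsection{Lower bound for $o(f)$.}

Fix $p$. Let $j\ge p$ be large and $n_j\le n\le n_{j+1}$, so that $\tau_j\le n\le T(\theta_j)$. Put $\ell=\lfloor\log_2(a_p(n)/M_j)\rfloor$. By (c) and (d), $\cW_j$ contains $2^{-p}W$ for every $(a_p,M_j)$-word $W$ of length $\ell$. These words have $\nu_\ell\le n$.

We first define $M_j$ \emph{base points}. In type I, for each $0\le k<K_j$ and $1\le l\le L_j$, start from $k/K_j$, adjust $\psi_j$ to $l/(100L_j)$, and then adjust $\theta_{j-1}$ to $1/2$. The difference $s$ of two such points satisfies $\|s\|\ge1/(2K_j)$ if their indices $k$ differ, and $\|\psi_js\|\ge1/(200L_j)$ if their indices $l$ differ. So Lemma \ref{Sep} applies to it. In type II, take a single arbitrary base point.

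For each base point $y$, at least $2^{\ell-2}$ of the words $W$ of length $\ell$ satisfy $W(y)=0$. For each of them, start from $y$, adjust $\theta_j$ to the position of $2^{-p}W+P_j$ in $\cG_j$, and then adjust $\theta_{j+1}$ to $1/2$. Call the resulting point $x_{y,W}$. The number of pairs $(y,W)$ is at least $M_j2^{\ell-2}\ge a_p(n)/8$.

At $x_{y,W}$, the levels $j-1$, $j+1$, $j+2$ and $j+3$ vanish once $\theta_j$ and $\theta_{j+1}$ are frozen. So \eqref{tail} gives, for $0\le t\le n$,
\begin{equation}\label{model}
\begin{gathered}
S_t\varphi(x_{y,W})=\Phi_W(y+t\alpha)-\Phi_W(y)+O(2^{-j}),\\
\Phi_W=U_j+z(\theta_{j-1}\,\cdot)\,v_{j-2}+Z_j\,(P_j+2^{-p}W).
\end{gathered}
\end{equation}
Here we could replace $x_{y,W}$ by $y$ because all the ingredients of $\Phi_W$ were defined before $\theta_j$. Consider now $x=x_{y,W}$ and $x'=x_{y',W'}$ coming from different pairs.

Suppose that $y\ne y'$, and let $s=y'-y$. For $t\le\tau_j\le T(\theta_{j-1})$, we have $z(\theta_{j-1}(y+t\alpha))=1$ and $W(y+t\alpha)\le2^{-j}$. Thus $\Phi_W(y+t\alpha)=V_j(y+t\alpha)+O(2^{-j})$, and likewise for $(y',W')$. The density condition in (c) and Lemma \ref{Sep} yield
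\[\rho_n(x,x')\ge\max\{\|s\|,\tfrac12\osc\Delta_sV_j\}-O(2^{-j})>c/3 .\]

Suppose now that $y=y'$. Then $\Phi_W-\Phi_{W'}=2^{-p}Z_j(W-W')$, which vanishes at $y$. Since the window runs through a whole period, there is $t_0\le n$ with $|W-W'|(y+t_0\alpha)=1-O(2^{-j})$. By the bound on the speed, this persists on an interval of times of length $\tau_j$ contained in $[0,n]$. The function $Z_j$ attains the value $1$, so by (c) this interval contains a time $t$ with $Z_j(y+t\alpha)=1-O(2^{-j})$. By \eqref{model}, $\rho_n(x,x')\ge2^{-p}-O(2^{-j})$.

We conclude that there is $\e_p>0$ with $N(n,\e_p)\ge a_p(n)/8$ for all large $n$. Hence $o(f)\ge[a_p(n)]$ for every $p$, and Theorem \ref{Real} is proved. \qed

\subsection{Proof of Theorem \ref{Main} and of the corollaries.}

Let $g$ be minimal, with zero entropy and $o(g)\neq0$. By Theorem \ref{Dich}, the chain of Lemma \ref{Chain} has a subchain of type I or II. This shows that (1) implies (2) in Theorem \ref{Main}. Applying Theorem \ref{Real} to this subchain gives Corollary \ref{Univ}; when $o(g)=0$, take $\varphi=0$.

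Assume (2). Linear invariance gives $\sup_r[a_r(4n)]=o$, so the function $\varphi$ of Theorem \ref{Real} has $o(f)=o$. Adding to $\varphi$ the trigonometric polynomials with zero mean produces a dense set, and Lemma \ref{Base} gives (3). Finally, (3) implies (1), since a compact group extension of a rotation has zero entropy \cite{Bo}.

In Corollary \ref{Log}, the doubling condition implies that $a$ grows at most polynomially and that $a(n+m)\le C'a(n)a(m)$. So a multiple of $a$ is admissible. If $a(n)/\log n\to\infty$, it forms a constant chain of type I, and Theorem \ref{Main} applies. Conversely, let $g$ be minimal with $o(g)=[a(n)]$. Then $g$ has zero entropy and $o(g)$ is not abstract, so the second case of Theorem \ref{Dich} holds. \qed

\section{Cascades of class $C^1$.}\label{SC1}

\subsection{Abstract orders of growth - proof of Theorem \ref{NoC1}.}

The functions $S_t\varphi$ with $t\le n$ are $n\|\varphi'\|_\infty$-Lipschitz, so $o(f)\le[n]$.

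If $\alpha=p/q$, then $S_{kq}\varphi=kS_q\varphi$. When $S_q\varphi$ is constant, the $S_t\varphi$ are uniformly Lipschitz and $o(f)=0$. Otherwise the image of $S_{kq}\varphi$ is an interval of length proportional to $k$, and $o(f)=[n]$.

Let $\alpha$ be irrational and $o(f)\neq0$. By Lemma \ref{Base} we may assume that $\int\varphi=0$, and then $\bar f$ is minimal. It is classical that $\bar f$ is uniformly rigid, and we recall why. The Denjoy--Koksma inequality \cite{He} states that $\|S_{q_k}\xi\|_\infty\le\operatorname{Var}(\xi)$ for every $\xi$ of bounded variation and zero mean. For a trigonometric polynomial with zero mean, the sums $S_{q_k}$ tend uniformly to $0$, since it is a coboundary. Approximating $\varphi$ in the $C^1$ norm, we get $\|S_{q_k}\varphi\|_\infty\to0$, that is, $\bar f^{q_k}\to\mathrm{id}$. By Theorem \ref{Dich}, $o(f)$ is abstract, and in particular different from $[n]$. \qed

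\subsection{Lacunary cascades.}

We use series of the same form as in \cite[Section 4]{CP}, but we count orbits by a volume argument rather than through derivatives.

\begin{lema}\label{Lac}
Suppose that $q_{k+1}/q_k\to\infty$, $A_k\ge1/k$ and $\sum_kA_kq_k/q_{k+1}<\infty$. Let $u_k(x)=A_k\cos(2\pi q_kx)$ and $\varphi=\sum_k(u_k\circ R-u_k)$. Then $\varphi$ is $C^1$, and there is $C$ such that, for each $\e\in(0,1)$ and all large $k$,
\[\Big(\frac k{C\e}\Big)^kA_1\cdots A_k\le N(q_{k+1},\e)\le\Big(\frac{Ck}\e\Big)^kA_1\cdots A_k .\]
\end{lema}

\begin{proof}
The $k$-th term has $C^1$ norm $O(A_kq_k/q_{k+1})$, so $\varphi$ is $C^1$. Let $Y_k=u_1+\dots+u_k$. For $t\le q_{k+1}$, the difference between $S_t\varphi$ and $Y_k\circ R^t-Y_k$ is at most $2\pi\sum_{l>k}A_lq_l/q_{l+1}$, which tends to $0$. Also $\operatorname{Lip}(Y_k)/q_{k+1}\to0$, by dominated convergence. Since orbit segments of length $q_{k+1}$ are $(2/q_{k+1})$-dense, the quantities
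\[\max_{t\le q_{k+1}}|S_t\varphi(x+s)-S_t\varphi(x)|\qquad\text{and}\qquad\max_y|\Delta_sY_k(y)-\Delta_sY_k(x)|\]
differ by an error which tends to $0$, uniformly in $x$ and $s$.

By Sidon's theorem \cite[Chapter VI]{Zy}, the maximum norm of a trigonometric polynomial with frequencies in the lacunary set $\{0,\pm q_1,\pm q_2,\dots\}$ is comparable to the sum of the moduli of its coefficients. So the second quantity is comparable to $\sum_{l\le k}A_l\|q_ls\|$, with constants depending only on $\alpha$. After multiplying $\e$ by a constant, it suffices to count points with respect to this sum and $\|s\|$.

For the upper bound, prescribe $x$ up to $\e$ and each $q_lx$ up to $\e/(kA_l)$, and recall that $kA_l\ge1$.

For the lower bound, take $l_0$ such that $q_{l+1}\ge2q_l$ for $l\ge l_0$ and $\sum_{l\ge l_0}A_lq_l/q_{l+1}\le\e$. Let $d=k-l_0+1$, and give $\T^d$ the distance $\sum_{l=l_0}^kA_l\|\sigma_l-\sigma'_l\|$. A ball of radius $3\e$ has volume at most $(6\e)^d/(d!\,A_{l_0}\cdots A_k)$. So there is a $3\e$-separated set with at least $d!\,A_{l_0}\cdots A_k/(6\e)^d$ elements. Given one of them, successive moves of size at most $1/(2q_l)$ produce a point $x$ with $\|q_lx-\sigma_l\|\le q_l/q_{l+1}$ for $l_0\le l\le k$. The difference $s$ of two such points satisfies $\sum_lA_l\|q_ls\|\ge\e$. As $l_0$ does not depend on $k$, the lower bound follows for large $k$.
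\end{proof}

\subsection{Prescribing the growth - proof of Theorem \ref{C1}.}

We begin with the choice of $\alpha$. Let $c$ be non-decreasing and unbounded, with $c(2n)\le\Lambda c(n)$ for some $\Lambda\ge2$. Let $\gamma_k>0$ satisfy $\gamma_{k+1}\ge\Lambda^2\gamma_k$. We claim that for a dense set of irrational $\alpha$,
\begin{equation}\label{alpha}
\gamma_k\le c(q_k)\le\Lambda\gamma_k\qquad\text{for all large }k .
\end{equation}
Prescribe finitely many partial quotients arbitrarily. From then on, take $q_{k+1}=rq_k+q_{k-1}$, with $r\ge1$ minimal such that $c(q_{k+1})\ge\gamma_{k+1}$. If $r=1$, then $q_{k+1}\le2q_k$, and if $r\ge2$, then $q_{k+1}\le2(q_{k+1}-q_k)$. So $y_k=c(q_k)/\gamma_k$ satisfies $1\le y_{k+1}\le\max\{\Lambda,y_k/\Lambda\}$, which proves \eqref{alpha}.

For (1), take $c=a$, $\Lambda=2$ and $\gamma_k=e^{k^2}$. For large $k$ we have $q_{k+1}/q_k\ge a(q_{k+1})/a(q_k)\ge e^{2k}$. So Lemma \ref{Lac} applies with $A_k=e^{2k}/k^2$, and $A_1\cdots A_k=e^{k^2+k}/(k!)^2$. Fix $\e$ and $t<1$. For large $k$ and $q_k\le n\le q_{k+1}$, we obtain
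\[a(n)^t\le\big(2e^{(k+1)^2}\big)^t\le N(q_k,\e)\le N(n,\e)\le N(q_{k+1},\e)\le e^{k^2}\le a(n).\]

For (2), take $\Lambda\ge2$ such that $b(2n)$ and $b(n^2)$ are at most $\Lambda b(n)$. Let $c=b$ and $\gamma_k=\Lambda^{3k}$. For large $k$ we have $b(q_k^2)\le\Lambda^{3k+2}<b(q_{k+1})$, so $q_{k+1}>q_k^2$. Lemma \ref{Lac} therefore applies with $A_k=1/k$. For large $k$ and $q_k\le n\le q_{k+1}$, we obtain
\[(C\e)^{-(k-1)}\le N(n,\e)\le(eC/\e)^k,\qquad\Lambda^{3k}\le b(n)\le\Lambda^{3k+4}.\]
Thus each $[N(n,\e)]$ is below some $[b(n)^t]$, and conversely.

In both cases, we may add any trigonometric polynomial to $\varphi$ without changing $o(f)$. This gives density in the $C^1$ topology. The examples with zero mean are transitive, by Lemma \ref{Base}. \qed

\appendix

\section{The hypotheses of Theorem \ref{Main}.}

The restriction to types I and II, and with it the logarithmic threshold, comes only from minimality.

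\begin{prop}
A linearly invariant $o\ne0$ is the generalized entropy of a homeomorphism of a compact metric space with zero entropy if and only if it is the supremum of a chain.
\end{prop}

\begin{proof}
One direction is Lemma \ref{Chain}. For the other, fix an irrational $\alpha$. Let $X\subset[0,1]^\Z$ be the closure of the set of sequences $(2^{-p}W(x+t\alpha))_{t\in\Z}$, where $p\ge1$, $x\in\T$ and $W$ is an $(a_p,1)$-word. Let $g$ be the shift on $X$. At a fixed scale, $d_n$ only sees a window whose length exceeds $n$ by a constant. So Lemma \ref{Words} gives $o(g)\le\sup_r[a_r(4n)]=o$.

For large $n$, the $(a_p,1)$-words of length $\lfloor\log_2a_p(n)\rfloor$, read from $x=0$, give at least $a_p(n)/2$ points of $X$. Any two of them differ by at least $2^{-p-1}$ in a coordinate in $[0,n]$. So $o(g)\ge o$.
\end{proof}

Without linear invariance, condition (2) of Theorem \ref{Main} is no longer sufficient.

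\begin{prop}\label{NoLI}
There is an admissible sequence $a$ with $a(n)/\log n\to\infty$ such that $[a(n)]$ is not the generalized entropy of any continuous map of a compact metric space.
\end{prop}

\begin{proof}
Given $g$, let $D_\e(n)$ be the least number of cells in a partition into sets of $d_n$-diameter at most $\e$. We claim that, for positive integers $n$ and $\tau$,
\begin{equation}\label{nojump}
D_\e(n)^2\,\tau\le n\quad\Longrightarrow\quad D_{3\e}(n+\tau)\le D_\e(n).
\end{equation}
Let $d_n(x,y)\le\e$. Among the pairs $(g^{i\tau}x,g^{i\tau}y)$ with $0\le i\le D_\e(n)^2$, two lie in the same pair of cells, say for $i<i'$. Put $p=(i'-i)\tau$. If $n<t\le n+\tau$, then $t\in[i'\tau,i'\tau+n]$. So $g^tx$ and $g^ty$ are $\e$-close to $g^{t-p}x$ and $g^{t-p}y$ respectively. As $0\le t-p\le n$, we get $d(g^tx,g^ty)\le3\e$. This proves \eqref{nojump}.

Now let $n_k=4^{k^2}$ and
\[a_0(n)=\log^2(n+2)\prod_{k\ge1}\min\big\{k,\ 1+\log\big(1+\max\{0,n-n_k\}\big)\big\}.\]
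For $m\le n$, at most one factor of the product changes between $n$ and $n+m$, and it is multiplied by at most $1+\log(1+m)$. Hence $a_0(n+m)\le Ca_0(n)a_0(m)$, and a multiple $a$ of $a_0$ is admissible. It satisfies $a(n_k+3^k)\ge k\,a(n_k)$ and $a(n_k)^2\,3^k/n_k\to0$.

If $o(g)=[a(n)]$, Lemma \ref{Sup} gives $\e$ with $[D_{3\e}(n)]=[D_\e(n)]=[a(n)]$. This contradicts \eqref{nojump} for $n=n_k$, $\tau=3^k$ and $k$ large.
\end{proof}

\end{document}
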